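\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{subcaption}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REV}{\mathrm{REV}}

\begin{document}

\title{The Cost of Clearing a Market with Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A competitive bundling equilibrium is a Walrasian equilibrium of the market that results from packing all items into bundles. Such an equilibrium always exists, and we ask how much welfare the best one must give up. With $n$ buyers, $m$ items and $\mu=\min\{n,m\}$, the worst-case loss factor was known to lie between $\Omega(\log\mu)$ and $\widetilde O(\sqrt\mu)$. We prove that it is $\Theta(\log\mu)$ for subadditive valuations, and $O(\log\mu\,\log\log\mu)$ for arbitrary monotone valuations. Both guarantees hold for the seller's revenue as well. In particular, every gross substitutes market has such an equilibrium whose revenue is a logarithmic fraction of the optimal welfare, which is best possible.
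\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about selling indivisible items at prices that clear the market. A seller has a set $M$ of $m$ distinct items, and each of $n$ buyers has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. The seller wants every buyer to receive what she likes best at the posted prices, wants nothing to be left over, and wants the total value of the allocation to be large.

With a price for each item, these requirements describe a Walrasian equilibrium. It maximizes the welfare whenever it exists, but existence is guaranteed essentially only for gross substitutes valuations~\cite{KC82,GS99}. A familiar remedy is to package the items and put a price on each package. Feldman, Gravin and Lucier~\cite{FGL16} showed that this remedy works very well if the seller may leave some packages unsold. For arbitrary valuations, she can then satisfy every buyer and obtain half of the optimal welfare.

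That outcome, however, may rely on withholding goods that buyers would be glad to have. If the market must clear, we arrive at the notion of a \emph{competitive bundling equilibrium}, studied by Feldman and Lucier~\cite{FL14} and by Dobzinski, Feldman, Talgam-Cohen and Weinstein~\cite{DFTW15}. Write $\mu=\min\{n,m\}$. Dobzinski et al.\ proved that with identical items, the best such equilibrium loses a factor of $\Theta(\log\mu)$ in the worst case. For distinct items their guarantee is $\widetilde O(\sqrt\mu)$, and to our knowledge it has not been improved, even for subadditive valuations. This leaves open whether market clearing has a polynomial cost or only a roughly logarithmic one. We show that the cost is roughly logarithmic.

\subsection{The Model}

The seller knows the valuations. She partitions all of the items into bundles and posts one price per bundle, the same for all buyers. A buyer may purchase any collection of bundles and pays the sum of their prices. The outcome is a competitive bundling equilibrium (CBE) if every buyer receives a collection that maximizes her utility and every bundle is sold.

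\begin{exmp}[adapted from~\cite{FGL16}]
There are three items and three buyers. Buyer $i$ has value $5$ for a set that contains both items other than $i$. Any other set is worth $2$ to her if it contains item $i$, and $0$ otherwise. The optimal welfare is $6$, with item $i$ going to buyer $i$. Prices that support this allocation would have to sum to at least $9$ and at most $6$, so there are none.

If item $1$ is withheld, the bundle $\{2,3\}$ can be sold to buyer $1$ at price $5$. If item $1$ is then offered for free, buyer $1$ abandons her bundle. Selling all three items as one bundle at price $5$ is a CBE.
\end{exmp}

The example shows the basic difficulty. Putting leftover items on the market, alone or inside another bundle, can draw a buyer away from her purchase. This creates new leftovers, and the process can repeat until little remains.

We measure a CBE by its welfare and by its revenue, and compare both to the optimal welfare of the unbundled market. Revenue never exceeds welfare. Guarantees are therefore strongest when stated for revenue, and impossibilities when stated for welfare.

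\subsection{Our Results}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{subtable}{\textwidth}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Previous guarantee & This paper & Lower bound\\ \hline
Subadditive & $\widetilde O(\sqrt\mu)$ \cite{DFTW15} & $O(\log\mu)$ (\ref{t_subadd}) & $\Omega(\log\mu)$ (\ref{p_lower})\\ \hline
General & $\widetilde O(\sqrt\mu)$ \cite{DFTW15} & $O(\log\mu\,\log\log\mu)$ (\ref{t_general}) & $\Omega(\log\mu)$ (\ref{p_lower})\\ \hline
\end{tabular}
\caption{Welfare}
\end{subtable}

\medskip
\begin{subtable}{\textwidth}
\centering
\begin{tabular}{|c|c|c|}
\hline
 & This paper & Lower bound\\ \hline
Gross substitutes, submodular, XOS, subadditive & $O(\log\mu)$ (\ref{t_subadd}) & $\Omega(\log\mu)$ (\ref{p_lower})\\ \hline
General & $O(\log\mu\,\log\log\mu)$ (\ref{t_general}) & $\Omega(\log\mu)$ (\ref{p_lower})\\ \hline
\end{tabular}
\caption{Revenue}
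\end{subtable}
\caption{Worst-case ratio between the optimal welfare and the welfare or revenue of the best CBE, with pointers to the formal statements. The lower bounds are due to Dobzinski et al.~\cite{DFTW15}.}
\label{t:sum}
\end{table}

Table~\ref{t:sum} lists the bounds. For subadditive valuations we determine the answer up to a constant factor: some CBE has revenue, and hence welfare, at least a $1/O(\log\mu)$ fraction of the optimal welfare (Theorem~\ref{t_subadd}). This is tight for both objectives (Proposition~\ref{p_lower}). Dobzinski et al.\ proved a logarithmic revenue guarantee for certain subclasses of gross substitutes valuations. Our theorem covers that entire class, along with all submodular and XOS valuations.

For arbitrary monotone valuations we obtain the factor $O(\log\mu\,\log\log\mu)$ (Theorem~\ref{t_general}). This rules out a polynomial loss and improves exponentially on the earlier guarantee. It falls short of the lower bound by a factor of $\log\log\mu$, which we have not been able to remove.

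Our use of a uniform price echoes the approach of Ezra, Feldman, Roughgarden and Suksompong~\cite{EFRS17} to posted prices for identical items. They charge one uniform price, which they read off the slope of a concave relaxation of the valuations. Units that sell earn this price, and units that do not sell are evidence that the buyers did well. Our items are not identical, but there is a resource whose units are, namely the right to be one of the winners. We put a uniform price $\delta$ on that right.

The main step is a \emph{clearing theorem} (Theorem~\ref{t_clear}). Suppose that $k$ buyers demand distinct bundles and each has utility at least $\delta$, with any set of items withheld and all other buyers ignored. Then the whole market has a CBE with revenue at least $k\delta/3$. The reason is that adding $\delta$ to every price keeps these buyers in place while making a purchase of two or more bundles strictly worse. They then behave like unit-demand buyers under small price changes, and this gives us room to put the leftovers on the market.

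It remains to make $k\delta$ large. For subadditive valuations, we take $\delta$ to be a slope of the optimal fractional welfare, viewed as a concave function of the number of winners. For general valuations the fractional solution cannot be rounded with a constant loss, and we instead double $\delta$ repeatedly and merge bundles along the way.

\subsection{Further Related Work}

The closest work is that of Dobzinski et al.~\cite{DFTW15}. Besides the results above, they give welfare guarantees for two buyers and for budget-additive valuations. For identical items and for general markets, they create bundles that are profitable for so many buyers that none can go unsold. Our clearing theorem needs only one interested buyer per bundle. Feldman and Lucier~\cite{FL14} study market-clearing bundle prices for restricted classes of valuations, including superadditive ones.

Two of our tools come from Feldman, Gravin and Lucier~\cite{FGL16}. One is their procedure that merges bundles and raises prices while keeping sold bundles sold, which is also used in~\cite{DFTW15}. Lemma~\ref{l_ascend} is a variant of it. The other is adding the same amount to every bundle price, which they use to obtain a logarithmic revenue guarantee when bundles may go unsold. Using this surcharge to clear the market is new here, as far as we know. Splitting welfare into revenue and utility is standard in the analysis of posted prices~\cite{FGL15}, and so is telescoping over geometrically spaced prices~\cite{BBM08}. We also use Feige's rounding theorem~\cite{Feige09} and one augmentation step of the Hungarian method~\cite{Kuhn55}.

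Existence of an equilibrium can also be restored by richer prices. Bikhchandani and Ostroy~\cite{BO02} support efficient allocations with personalized prices on all sets of items, and Roughgarden and Talgam-Cohen~\cite{RT15} give complexity-theoretic obstacles to doing so with succinct prices. Cohen-Addad et al.~\cite{CEFF16} use bundle prices for buyers who arrive one at a time, a setting in which the market need not clear.

\section{Preliminaries}
\label{sec:prelim}

A market consists of a set $M$ of $m\ge1$ items and $n\ge1$ buyers. Each valuation satisfies $v_i(\emptyset)=0$ and $v_i(S)\le v_i(T)$ for $S\subseteq T$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. We write $\OPT$ for the maximum of $\sum_iv_i(S_i)$ over pairwise disjoint sets $S_1,\dots,S_n$, and we assume that $\OPT>0$. At most $\mu=\min\{n,m\}$ of these sets are nonempty. Logarithms are to base~$2$.

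A \emph{priced bundling} $(\B,p)$ is a family $\B$ of pairwise disjoint nonempty sets of items, called bundles, with prices $p(B)\ge0$. The bundles need not cover $M$. For $\T\subseteq\B$, let $v_i(\T)$ be the value of the union of $\T$ and let $p(\T)=\sum_{B\in\T}p(B)$. The \emph{utility} of buyer $i$ is
\[
u_i(\B,p)=\max_{\T\subseteq\B}\bigl(v_i(\T)-p(\T)\bigr)\ \ge\ 0,
\]
and she \emph{demands} every collection $\T$ that attains the maximum.

\begin{defn}
A \emph{competitive bundling equilibrium} is a priced bundling $(\B,p)$ in which $\B$ partitions $M$, together with a partition of $\B$ into possibly empty collections $\T_1,\dots,\T_n$ such that each buyer $i$ demands $\T_i$. Its \emph{welfare} is $\sum_iv_i(\T_i)$ and its \emph{revenue} is $p(\B)$.
\end{defn}

Utilities are nonnegative, so the revenue of a CBE is at most its welfare. Let $\REV$ be the largest revenue of a CBE. The maximum is attained, because there are finitely many bundlings and allocations, and the equilibrium prices for each form a compact set. Selling $M$ as one bundle at the highest value for it is a CBE, so
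\begin{equation}
\label{eq:grand}
\REV\ \ge\ \max_iv_i(M)\ >\ 0.
\end{equation}

Most of our work takes place with the following weaker object.

\begin{defn}
Let $\delta\ge0$. A \emph{$\delta$-matching} in $(\B,p)$ is a matching between some of the buyers and some of the bundles in which every matched pair $(i,B)$ satisfies
\[
v_i(B)-p(B)=u_i(\B,p)\ge\delta .
\]
Its \emph{size} is the number of matched pairs.
\end{defn}

This definition asks nothing of the unmatched buyers. A $\delta$-matching found after discarding some buyers is therefore also a $\delta$-matching of the original market.

A \emph{fractional allocation} consists of numbers $x_{i,S}\ge0$, one for each buyer $i$ and nonempty set $S\subseteq M$, such that $\sum_Sx_{i,S}\le1$ for every buyer $i$ and $\sum_i\sum_{S\ni j}x_{i,S}\le1$ for every item $j$. Apart from linear programming duality, the next theorem is the only result that we use without proof.

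\begin{thm}[Feige~\cite{Feige09}]
\label{t_feige}
If all valuations are subadditive, then for every fractional allocation $x$ there are pairwise disjoint sets $S_1,\dots,S_n$ with $\sum_iv_i(S_i)\ge\frac12\sum_{i,S}x_{i,S}\,v_i(S)$.
\end{thm}

\section{Properties of $\delta$-matchings}
\label{sec:matchings}

The results of this section hold for arbitrary monotone valuations. The first says that merging bundles and raising prices can bring the utility of every unmatched buyer down to $\delta$ without causing a matched bundle to go unsold. It follows the procedure of~\cite{FGL16}. We include a proof because we need both a threshold and an initial matching.

\begin{lem}
\label{l_ascend}
Let $\delta\ge0$, and let $\sigma$ be a (possibly empty) $\delta$-matching in $(\B,p)$. Then there are a priced bundling $(\B',p')$ and a $\delta$-matching $\sigma'$ in it with the following properties.
\begin{enumerate}[(i)]
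\item $\B'$ is obtained by partitioning $\B$ into groups and merging each group. Each bundle of $\B'$ costs at least the total price under $p$ of its group.
\item Every bundle unmatched in $\sigma'$ is a bundle of $\B$ that is unmatched in $\sigma$, and its price is unchanged.
\item Every buyer unmatched in $\sigma'$ has $u_i(\B',p')\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider all triples $(\B',p',\sigma')$ that satisfy (i) and (ii), where $\sigma'$ is a $\delta$-matching in $(\B',p')$. The triple $(\B,p,\sigma)$ is one of them. Choose a triple by the following criteria, in order of priority:
\begin{enumerate}[(a)]
\item fewest bundles;
\item largest matching;
\item highest total price;
\item fewest unmatched buyers with utility above $\delta$.
\end{enumerate}
The maximum in (c) is attained. Indeed, for fixed $\B'$ and $\sigma'$ the admissible prices are described by weak linear inequalities, and they are bounded because a matched bundle costs at most its buyer's value and an unmatched bundle has a fixed price.

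Suppose that some unmatched buyer $i$ has utility above $\delta$. Draw an arc from one buyer to another if the first demands $\{B\}$, where $B$ is the bundle matched to the second. Let $Z$ be the set of buyers reachable from $i$, including $i$ herself. All of them have utility at least $\delta$. Given $z\in Z$, take a simple path from $i$ to $z$ and give each buyer on it, except $z$, the bundle of her successor. This \emph{shift} yields a $\delta$-matching that covers the same bundles and leaves $z$ unmatched. We can now exclude three possibilities.
\begin{enumerate}
\item Buyer $z$ has utility exactly $\delta$. Then $z\ne i$, and the shift improves (d).
\item Buyer $z$ demands a single unmatched bundle. After the shift we match her to it, which improves (b).
\item Buyer $z$ demands a collection $\T$ of at least two bundles. After the shift, we unmatch the buyers of the bundles in $\T$, merge $\T$ into one bundle of price $p'(\T)$, and match it to $z$. Every purchase available afterwards was available before at the same price, so we still have a $\delta$-matching. Properties (i) and (ii) are preserved, and (a) improves.
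\end{enumerate}
Hence every buyer in $Z$ has utility above $\delta$, and in particular does not demand the empty collection. Each collection that she demands is a single bundle matched to a member of $Z$.

Raise the price of every bundle matched to a member of $Z$ by $\epsilon>0$. There is at least one such bundle, since $i$ demands one. For a buyer in $Z$, every demanded collection becomes more expensive by exactly $\epsilon$. If $\epsilon$ is small, she therefore still demands these collections and still has utility above $\delta$. A matched buyer outside $Z$ pays the same as before, and none of her alternatives became cheaper. We have improved (c), a contradiction. So (iii) holds.
\end{proof}

We next prove the clearing theorem. The items that a $\delta$-matching leaves out will all go into one new bundle. We first enlarge that bundle until adding anything more would raise the willingness to pay for it only slightly.

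\begin{thm}
\label{t_clear}
If some priced bundling has a $\delta$-matching of size $k$, then $\REV\ge k\delta/3$.
\end{thm}

\begin{proof}
We may assume that $k\ge1$ and $\delta>0$. Let $\gamma=\delta/3$. Number the matched buyers $1,\dots,k$, let $B_i$ be the bundle of buyer $i$, and let $a_i$ be its price. For $T\subseteq[k]$ write $B_T=\bigcup_{j\in T}B_j$. Define
\[
p_i=a_i+\delta\ \ge\ \delta,\qquad w_i=v_i(B_i)-p_i\ \ge\ 0 .
\]
At the original prices, buyer $i$ demands $\{B_i\}$ and has utility $w_i+\delta$. Therefore
\begin{equation}
\label{eq:slack}
v_i(B_T)-\sum_{j\in T}p_j\ \le\ w_i-(|T|-1)\delta\qquad\text{for all }i\in[k],\ T\subseteq[k].
\end{equation}

\emph{Step 1: choosing the leftover bundle.}
For $K\subseteq[k]$ let
\[
g(K)=\max_{i\in[k]}\bigl(v_i(M\setminus B_K)-w_i\bigr).
\]
Choose $K^*\subseteq[k]$ to maximize $g(K)+\gamma|K|$. Let $g^*=g(K^*)$, and let $h\in[k]$ be a buyer who attains the maximum in the definition of $g(K^*)$. By monotonicity, $g([k]\setminus\{1\})\ge v_1(B_1)-w_1\ge\delta$. It follows that
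\begin{equation}
\label{eq:gstar}
g^*+\gamma|K^*|\ \ge\ \delta+\gamma(k-1)\ =\ \gamma(k+2),
\end{equation}
and in particular $g^*>0$.

Put $K=K^*\setminus\{h\}$ and $J=M\setminus B_K$. The set $J$ contains both $B_h$ and $M\setminus B_{K^*}$, so it is nonempty and
\begin{equation}
\label{eq:h}
v_h(J)\ \ge\ w_h+g^*.
\end{equation}
For $T\subseteq K$ we have $J\cup B_T=M\setminus B_{K\setminus T}$ and $|K^*|-|K\setminus T|\le|T|+1$. The choice of $K^*$ thus gives
\begin{equation}
\label{eq:J}
v_i(J\cup B_T)\ \le\ w_i+g^*+\gamma(|T|+1)\qquad\text{for all }i\in[k],\ T\subseteq K.
\end{equation}

\emph{Step 2: removing envy for single bundles.}
Let $I=K\cup\{h\}$. Define bundles and tentative prices by
\[
G_j=B_j,\quad \bar q_j=p_j\quad(j\in K),\qquad\qquad G_h=J,\quad \bar q_h=g^*+\gamma .
\]
The bundles $G_j$, $j\in I$, partition $M$. For $i,j\in I$ let
\[
s(i,j)=w_i+\bar q_j-v_i(G_j).
\]
These numbers are nonnegative, by \eqref{eq:slack} with $|T|=1$ and by \eqref{eq:J} with $T=\emptyset$. Moreover, $s(j,j)=0$ for $j\in K$, and $s(h,h)\le\gamma$ by \eqref{eq:h}.

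View $s(i,j)$ as the length of an arc from $i$ to $j$, with loops included. Let $d(i)$ be the distance from $i$ to $h$, so that $d(h)=0$. Let $C$ be a shortest simple cycle through $h$, possibly the loop at $h$. Its length is
\[
\ell=\min_{j\in I}\bigl(s(h,j)+d(j)\bigr)\ \le\ \gamma.
\]
Give bundle $G_j$ the discount $e_j=\max\{0,\ell-d(j)\}\le\gamma$, and set $q_j=\bar q_j-e_j$. Then
\begin{equation}
\label{eq:q}
q_j\ \ge\ p_j-\gamma\ \ge\ 2\gamma\quad(j\in K),\qquad\qquad q_h\ \ge\ g^*.
\end{equation}

At prices $q$, buyer $i$ gets utility $w_i+e_j-s(i,j)$ from $G_j$. For $i\in K$ this is at most $w_i+e_i$, because $s(i,j)\ge0$ and $d(i)\le s(i,j)+d(j)$. For $i=h$ it is at most $w_h$, because $s(h,j)\ge0$ and $\ell\le s(h,j)+d(j)$.

Match each buyer $i$ on $C$ to $G_j$, where $j$ is her successor on $C$, and match every other buyer $i\in I$ to $G_i$. This is a perfect matching, and we claim that every buyer attains the upper bound of the previous paragraph. Off the cycle this holds because $s(i,i)=0$. For a vertex $j\neq h$ on the cycle, minimality of $C$ implies that $d(j)$ is the length of the part of $C$ from $j$ to $h$. Hence $e_j=\ell-d(j)$ for all $j$ on $C$. Along an arc $(i,j)$ of $C$, the quantity $e_j-s(i,j)$ therefore equals $e_i$ if $i\ne h$, and equals $0$ if $i=h$. So each buyer $i\in I$ is matched to a best single bundle, and it gives her utility at least $w_i\ge0$.

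\emph{Step 3: larger collections.}
Fix $i\in I$ and $T\subseteq K$, and let $t=|T|$. If $t\ge2$, then by \eqref{eq:slack} and \eqref{eq:q} her utility from buying $B_T$ is at most
\[
w_i-(t-1)\delta+t\gamma\ =\ w_i-(2t-3)\gamma\ \le\ w_i.
\]
If $t\ge1$, then by \eqref{eq:J} and \eqref{eq:q} her utility from buying $J\cup B_T$ is at most
\[
w_i+g^*+\gamma(t+1)-g^*-2\gamma t\ =\ w_i-(t-1)\gamma\ \le\ w_i .
\]
Thus every buyer in $I$ demands her matched bundle. We have a $0$-matching that covers all bundles of a partition of $M$. By \eqref{eq:q} and \eqref{eq:gstar}, the total price is at least
\[
g^*+2\gamma|K|\ \ge\ g^*+\gamma(|K^*|-1)\ \ge\ \gamma k .
\]

Finally, apply Lemma~\ref{l_ascend} to this matching, with all $n$ buyers and threshold $0$. By (ii), every resulting bundle is matched. By (iii), every unmatched buyer demands the empty collection. The result is a CBE, and by (i) its revenue is at least $\gamma k=k\delta/3$.
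\end{proof}

The last result of this section shows that it is enough for buyers to be within a constant factor of their best utility. Here the uniform surcharge limits the number of bundles that can be merged into one.

\begin{lem}
\label{l_approx}
Let $\eta>0$ and $c\ge1$. Suppose that in $(\B,p)$ there are $r$ distinct buyers $i$ with distinct bundles $B_i\in\B$ such that
\[
v_i(B_i)-p(B_i)>2\eta\qquad\text{and}\qquad u_i(\B,p)\le c\,\eta .
\]
Then some priced bundling has an $\eta$-matching of size at least $r/c$.
\end{lem}

\begin{proof}
Keep only these $r$ buyers and $r$ bundles, and add $\eta$ to every price. Apply Lemma~\ref{l_ascend} with threshold $\eta$ and the empty matching, and let $k$ be the size of the resulting matching.

A matched bundle that consists of $t$ original bundles gives its buyer utility at most $c\eta-t\eta$, by (i). That utility is at least $\eta$, so $t\le c-1$. An unmatched bundle is some $B_i$ at price $p(B_i)+\eta$, by (ii). It offers buyer $i$ utility above $\eta$, so $i$ is matched, by (iii). Hence at most $k$ bundles are unmatched. Counting the original bundles gives $r\le(c-1)k+k=ck$.
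\end{proof}

\section{Subadditive valuations}
\label{sec:subadd}

For subadditive valuations the loss is exactly logarithmic. We prove the guarantee first and then recall the matching examples.

\subsection{Upper bound}

\begin{thm}
\label{t_subadd}
Every market with subadditive valuations has a CBE whose revenue, and hence welfare, is at least $\OPT/(c_0\lceil\log(2\mu)\rceil)$, where $c_0$ is an absolute constant.
\end{thm}

\begin{proof}
We use two lemmas. The first chooses the uniform price of being a winner, and finds a fractional analogue of a large $\delta$-matching. Let $L=\lceil\log(2\mu)\rceil$.

\begin{lem}
\label{l_lp}
There are a number $\delta>0$, a fractional allocation $x$, nonnegative item prices $p$, and numbers $U_i\ge\delta$ such that:
\begin{enumerate}[(i)]
\item $v_i(S)-p(S)\le U_i$ for all $i$ and $S$, with equality whenever $x_{i,S}>0$;
\item $\delta\sum_{i,S}x_{i,S}\ge\OPT/(2L)$.
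\end{enumerate}
\end{lem}

\begin{proof}
Let $F(\delta)$ be the maximum of $\sum_{i,S}x_{i,S}(v_i(S)-\delta)$ over fractional allocations, and let $\delta_{\min}=\OPT/(2\mu)$. An optimal allocation has at most $\mu$ nonempty sets, so $F(\delta_{\min})\ge\OPT/2$. Since $2^L\delta_{\min}\ge\OPT\ge v_i(S)$ for all $i$ and $S$, we have $F(2^L\delta_{\min})=0$. Thus some $\delta=2^t\delta_{\min}$ with $0\le t<L$ satisfies $F(\delta)-F(2\delta)\ge\OPT/(2L)$. Let $x$ be optimal for this $\delta$. Using the same $x$ at $2\delta$ shows that $F(2\delta)\ge F(\delta)-\delta\sum_{i,S}x_{i,S}$, which proves (ii).

Let $(y,p)\ge0$ be an optimal solution of the dual program, whose constraints are $y_i+p(S)\ge v_i(S)-\delta$ for nonempty $S$. Put $U_i=y_i+\delta$. Then (i) follows from dual feasibility and complementary slackness, and it is trivial for $S=\emptyset$.
\end{proof}

Fix such $\delta$, $x$, $p$ and $U$. For each integer $s\ge0$ define
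\[
\delta_s=2^s\delta,\qquad N_s=\{i:\delta_s\le U_i<2\delta_s\},\qquad k_s=\sum_{i\in N_s}\sum_Sx_{i,S}.
\]
The second lemma rounds the fractional allocation within one class $N_s$. The rounding has to preserve utilities, which may be much smaller than values, and it must not spread them over too many buyers.

\begin{lem}
\label{l_round}
For every $s$, there are at least $k_s/4$ distinct buyers $i\in N_s$ with pairwise disjoint sets $B_i$ such that $v_i(B_i)-p(B_i)>\delta_s/12$.
\end{lem}

\begin{proof}
If $k_s=0$ there is nothing to prove. If $0<k_s<1$, one pair $(i,S)$ with $i\in N_s$ and $x_{i,S}>0$ suffices. Assume now that $k_s\ge1$.

Give buyer $i$ the weight $\sum_Sx_{i,S}\le1$. Starting from the partition of $N_s$ into singletons, repeatedly join two groups whose combined weight is at most $1$. At the end, at most one group has weight at most $1/2$, so there are at most $2k_s+1\le3k_s$ groups. Treat each group $G$ as one buyer with the valuation
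\[
W_G(S)=\min\Bigl\{\delta_s,\ \max_{i\in G}\ \max_{T\subseteq S}\bigl(v_i(T)-p(T)\bigr)\Bigr\}.
\]
This function is monotone and vanishes on the empty set. It is also subadditive. To see this, split any $T\subseteq S\cup S'$ into the disjoint sets $T_1=T\cap S$ and $T_2=T\setminus S\subseteq S'$. Then
\[
v_i(T)-p(T)\ \le\ \bigl(v_i(T_1)-p(T_1)\bigr)+\bigl(v_i(T_2)-p(T_2)\bigr).
\]
So the inner maximum is subadditive for each $i$. Taking a maximum over $i$ and truncating at $\delta_s$ both preserve subadditivity.

The numbers $x_{G,S}=\sum_{i\in G}x_{i,S}$ form a fractional allocation for the groups. By Lemma~\ref{l_lp}(i), $W_G(S)=\delta_s$ whenever $x_{G,S}>0$, so this fractional allocation has value $k_s\delta_s$. Theorem~\ref{t_feige} gives disjoint sets $S_G$ with $\sum_GW_G(S_G)\ge k_s\delta_s/2$. If $r$ groups have $W_G(S_G)>\delta_s/12$, then
\[
\frac{k_s\delta_s}{2}\ \le\ r\delta_s+3k_s\cdot\frac{\delta_s}{12},
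\]
so $r\ge k_s/4$. From each of these groups, take a buyer $i\in G$ and a set $B_i\subseteq S_G$ that attain the maxima in the definition of $W_G(S_G)$.
\end{proof}

We now combine the lemmas. Fix $s$. The sets $B_i$ of Lemma~\ref{l_round} are nonempty, so they form a priced bundling with prices $p(B_i)$. In it, each of their buyers has utility at most $U_i<2\delta_s$. Lemma~\ref{l_approx} with $\eta=\delta_s/24$ and $c=48$ yields an $\eta$-matching of size at least $k_s/192$. By Theorem~\ref{t_clear},
\[
k_s\delta_s\ \le\ c_1\,\REV,\qquad\text{where } c_1=3\cdot24\cdot192 .
\]
Every buyer belongs to exactly one class $N_s$. Lemma~\ref{l_lp}(ii) therefore gives
\[
\frac{\OPT}{2L}\ \le\ \delta\sum_{s\ge0}k_s\ =\ \sum_{s\ge0}2^{-s}k_s\delta_s\ \le\ 2c_1\,\REV .
\]
The theorem follows with $c_0=4c_1$.
\end{proof}

\subsection{Lower bounds}

Theorem~\ref{t_subadd} cannot be improved by more than a constant factor. The examples below are, up to the choice of constants, those of Dobzinski et al.~\cite{DFTW15}. We include the short verification for completeness.

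\begin{prop}[\cite{DFTW15}]
\label{p_lower}
Let $n,m\ge2$ and $H_\mu=\sum_{i=1}^{\mu}1/i$. There is a market with subadditive valuations in which every CBE has welfare at most $4\,\OPT/H_\mu$. There is also a market with unit-demand valuations in which every CBE has revenue at most $\OPT/H_\mu$.
\end{prop}

\begin{proof}
Merging the bundles that one buyer receives, and adding their prices, preserves a CBE. So we may assume that each of the $k$ buyers who receive something gets a single bundle.

In the first market, buyer $1$ has value $2$ for $M$ and value $1$ for every other nonempty set. Each buyer $i\ge2$ has value $1/(2i)$ for every nonempty set. Then $\OPT\ge H_\mu/2$. Suppose that $k\ge2$. Every buyer is then indifferent among the $k$ bundles, so they all have the same price. Some winner has index at least $k$, so this price is at most $1/(2k)$. Buyer $1$ could buy everything and get utility at least $3/2$, whereas her allocation is worth at most $1$ to her. This is a contradiction, so $k=1$ and the welfare is at most $2$.

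In the second market, each buyer $i$ has value $1/i$ for every nonempty set, so $\OPT=H_\mu$. Again all $k$ bundles have the same price, which is at most $1/k$. The revenue is at most $1$.
\end{proof}

\section{General valuations}
\label{sec:general}

With complements, a fractional allocation can be worth far more than any integral one, so we work with integral bundles throughout. Theorem~\ref{t_clear} says that if $\REV$ is small, then few buyers can be matched with high utility. A small discount on every bundle must then concentrate the bundles in few hands. This makes the next, larger discount cheap, and we can repeat the argument.

\begin{thm}
\label{t_general}
Every market with monotone valuations has a CBE whose revenue, and hence welfare, is at least
\[
\frac{\OPT}{3A\,(3+2\log A)},\qquad\text{where } A=8(\log\mu+2).
\]
In particular, $\OPT/\REV=O(\log\mu\,\log\log\mu)$.
\end{thm}

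\begin{proof}
Let $\tau=3\,\REV$ and $\Lambda=\OPT/\tau$. We must show that $\Lambda\le A(3+2\log A)$, and we may assume that $\Lambda\ge1$. By Theorem~\ref{t_clear}, for every $\delta>0$,
\begin{equation}
\label{eq:few}
\text{every $\delta$-matching has size at most }\tau/\delta .
\end{equation}
Let $L=\lfloor\log\mu\rfloor+1$, and let $\delta_t=2^t\tau/\mu$ for $t=0,\dots,L$. Note that $\delta_L>\tau$.

We maintain a priced bundling in which each bundle has an \emph{owner}, whose value for it is at least its price. A buyer may own several bundles. Initially, the bundles are the sets of positive value in an optimal allocation. Each is owned by its recipient and priced at her value, so there are at most $\mu$ bundles and their total price is $\OPT$. We say that these bundles are \emph{born} at stage $-1$. Stage $t=0,\dots,L$ has three steps.
\begin{enumerate}
\item Call a buyer \emph{active} if she owns at least one bundle and each of her bundles costs at most $\Lambda\delta_t$. Call a bundle active if its owner is active. All other buyers and bundles are left untouched during this stage.
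\item Lower the price of each active bundle by $2\delta_t$, and discard the bundle if its price is no longer positive.
\item Apply Lemma~\ref{l_ascend} to the active buyers and the remaining active bundles, with threshold $\delta_t$ and the empty matching. Each matched bundle replaces the bundles that it consists of. It counts as a new bundle, born at stage $t$, even if it consists of only one. Its owner is the buyer matched to it, and we set its price to the sum of the prices of its parts after step~2. Unmatched bundles keep their owners and their prices from step~2.
\end{enumerate}
The price that we assign to a new bundle is at most its price in the outcome of Lemma~\ref{l_ascend}, and so at most its owner's value. The invariant is therefore maintained.

The total price changes only in step~2, where it falls by at most $2\delta_t$ per active bundle. In particular it never exceeds $\OPT$. By \eqref{eq:grand}, every bundle costs at most $\REV<\delta_L$. At stage $L$, therefore, every bundle is active and is discarded. If $b_t$ denotes the number of active bundles in step~1 of stage $t$, it follows that
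\begin{equation}
\label{eq:drain}
\OPT\ \le\ \sum_{t=0}^{L}2\delta_t\,b_t .
\end{equation}
We bound $b_t$ by counting the active buyers, and then the bundles of each buyer.

\begin{lem}
\label{l_active}
At most $4\tau/\delta_t$ buyers are active at stage $t$.
\end{lem}

\begin{proof}
At stage $0$ there are at most $\mu=\tau/\delta_0$ owners. Let $t\ge1$. A buyer who is active at stage $t$ owns a bundle at the end of stage $t-1$. There are two cases.
\begin{enumerate}
\item She was active at stage $t-1$. We claim that she was matched in step~3 of that stage. Otherwise, a bundle that she still owns was unmatched there, and had its price from step~2 by Lemma~\ref{l_ascend}(ii). It offered her utility at least $2\delta_{t-1}>\delta_{t-1}$, contrary to Lemma~\ref{l_ascend}(iii). By \eqref{eq:few}, there are at most $\tau/\delta_{t-1}$ buyers of this kind.
\item She was not active at stage $t-1$. Her bundles did not change during that stage, so at its start she owned a bundle of price above $\Lambda\delta_{t-1}$. The total price is at most $\OPT$, so there are at most $\OPT/(\Lambda\delta_{t-1})=\tau/\delta_{t-1}$ buyers of this kind.
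\end{enumerate}
The total is at most $2\tau/\delta_{t-1}=4\tau/\delta_t$.
\end{proof}

\begin{lem}
\label{l_stack}
At the start of any stage, each buyer owns at most $1+\log\Lambda$ bundles.
\end{lem}

\begin{proof}
A buyer who has never been active owns at most one bundle. Otherwise, let $t$ be the last stage at which she was active. Her bundles have not changed since the end of that stage, and at most one of them was born at stage $t$.

Let $B$ be one of her other bundles. Let $s(B)\le t$ be the first stage after the birth of $B$ at which she was active. At the start of stage $s(B)$ the price of $B$ was at most $\Lambda\delta_{s(B)}$. At the start of stage $t$ it was above $2\delta_t$, since $B$ was not discarded. The price of a bundle never rises during its life, so $2\delta_t<\Lambda\delta_{s(B)}$. Hence $t-s(B)+1$ is a positive integer smaller than $\log\Lambda$.

It remains to check that different bundles have different values of $s(B)$. A buyer acquires at most one bundle per stage, so two of these bundles $B$ and $B'$ were born at different stages, say $r<r'$. She was active at stage $r'$, and therefore $s(B)\le r'<s(B')$.
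\end{proof}

The two lemmas give $b_t\le(4\tau/\delta_t)(1+\log\Lambda)$. Substituting this into \eqref{eq:drain} and dividing by $\tau$, we obtain
\[
\Lambda\ \le\ 8(L+1)(1+\log\Lambda)\ \le\ A\,(1+\log\Lambda).
\]
Since $1+\log\Lambda\le2\sqrt\Lambda$ for $\Lambda\ge1$, this implies $\Lambda\le4A^2$. Using the displayed inequality once more gives $\Lambda\le A(3+2\log A)$.
\end{proof}

\section{Discussion}

A seller who may withhold items can keep half of the optimal welfare with bundle prices~\cite{FGL16}. We have shown that a seller who must sell everything loses a factor of $\Theta(\log\mu)$ in the worst case when valuations are subadditive, and at most $O(\log\mu\,\log\log\mu)$ in general. For revenue, a logarithmic loss against the optimal welfare is unavoidable even when items may be withheld~\cite{FGL16}. With subadditive buyers, market clearing thus changes the worst-case revenue guarantee by only a constant factor.

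The main remaining question is whether the factor $\log\log\mu$ is needed for general valuations. It enters our proof only through Lemma~\ref{l_stack}, because a buyer who is matched at many stages may leave a bundle behind each time. By Theorem~\ref{t_clear}, removing it would only require a $\delta$-matching of size $k$ with $k\delta=\Omega(\OPT/\log\mu)$ in every market. A second question concerns welfare for submodular and XOS valuations. The welfare example of Proposition~\ref{p_lower} lies outside these classes, so a constant factor may be possible there. Finally, our results concern existence, and we have not addressed how efficiently these equilibria can be computed.

\end{document}
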